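\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ci}{\ensuremath{C_\infty}}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\ensuremath{\mathbb{K}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hamilton and Lazarev that a minimal $C_\infty$-algebra whose underlying algebra is unital and Frobenius has a symplectic model, unique up to isomorphism. Their results on morphisms and on strict units are included. We regard the symplectic form as an element of an acyclic free Lie algebra and obtain existence and uniqueness by solving one recursive equation. No cyclic cohomology is needed.
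\end{abstract}
\title{Symplectic $\ci$-algebras without cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Symplectic $\ci$-algebras, which go back to Kontsevich \cite{Kon}, are commutative Frobenius algebras up to coherent homotopy: all of their higher products are invariant with respect to an inner product. Hamilton and Lazarev \cite[Theorems 5.5 and 5.10]{HL} discovered that, for a minimal $\ci$-algebra whose binary product has a unit, invariance of the binary product is enough. The higher products can then be made invariant in an essentially unique way, and isomorphisms can be made symplectic by a homotopy. In the connected case everything can also be made strictly unital.

Their proof builds obstruction theories for truncated structures and morphisms in three settings. It matches the obstruction groups by comparing Harrison, cyclic Harrison and normalised cyclic Harrison cohomology, and these comparisons rest on the Hodge decomposition of cyclic cohomology in \cite{HL2}.

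Here we prove both theorems directly. A $\ci$-structure is a differential $m=m_2+m_3+\ldots$ on a pro-free Lie algebra $L$, the inner product is a quadratic element $\omega\in L$, and $m$ is symplectic when $m(\omega)=0$. The unit makes $L$ acyclic, so $\omega=m_2(u)$ for a linear element $u$. Then $m(u)$ is an $m$-cycle with leading term $\omega$, and any change of variables turning $m(u)$ into $\omega$ makes $m$ symplectic. Such a change of variables exists because every decomposable element of $L$ is the value of some derivation on $\omega$. The same recursion corrects morphisms. Strict units require one further lemma, which is proved by counting letters. The only outside result that we use is the Poincar\'e--Birkhoff--Witt theorem.

The ingredients have a history. The closest argument known to us is that of Kontsevich and Soibelman \cite[Theorem 10.2.2]{KS}, explained in \cite{CL} and treated with units in \cite{AT}. It produces a cyclic $\ai$-structure from a given cyclic cohomology class, using the relation between closed 2-forms and commutators, the acyclicity of the bar construction and the Darboux--Moser method. Our point is that in a free Lie algebra every nonlinear term is a sum of commutators, so that these ideas can be applied inside $L$ with no cyclic class to construct. Making the differential of the top generator quadratic is Stasheff's idea \cite{Sta}, from the setting of simply connected Poincar\'e duality spaces; see \cite{Laz} for its later correction and its relation to \cite{HL}. The ungraded form of Lemma \ref{lem_darboux}(i) appears in the proof of \cite[Lemma 2.16]{Mas}, and the surjectivity in Lemma \ref{lem_eval} is also used in \cite{BM}. Splitting the Lie complex off the associative one goes back to Barr \cite{Barr}; see also \cite{CPRW}. Another route to symplectic models is homotopy transfer \cite{ChL,Le}, which starts from a chain-level pairing with a Hodge decomposition.

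Section \ref{sec_def} contains the definitions. Section \ref{sec_lem} proves acyclicity and solves the recursion. The two parts of the main theorem are stated and proved in Section \ref{sec_main}.

\subsection{Notation and conventions}

As in \cite{HL}, we work over an evenly graded commutative $\mathbb{Q}$-algebra $\gf$. Gradings are cohomological and brackets are graded commutators. We fix a free graded module $V$ of finite rank and put $W:=(\Sigma V)^*$. Let $T:=\prod_{n\geq 0}W^{\otimes n}$, and let $L=\prod_{n\geq 1}L_n\subset T$ be the pro-free Lie algebra on $W$. Word length is called \emph{order} and is indicated by subscripts.

A \emph{vector field} is a continuous derivation of $L$. Its values on $W$ may be prescribed freely, and it extends to a derivation of $T$. We write $\xi=\xi_1+\xi_2+\ldots$, where $\xi_n$ has order $n$, meaning that $\xi_n(W)\subset L_n$. A \emph{pointed diffeomorphism} is a continuous automorphism of $L$ of degree zero whose linear part is the identity. The pointed diffeomorphisms are exactly the maps $\exp(\xi)$, where $\xi$ is a vector field of degree zero with $\xi_1=0$. The exponential and logarithm series show that $\exp(\xi)$ fixes an element if and only if $\xi$ kills it.

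\section{Symplectic $\ci$-algebras}\label{sec_def}

\subsection{The symplectic element}

A homogeneous nondegenerate symmetric inner product on $V$ amounts to a skew-symmetric tensor
\[ \omega=\sum_i w_i\otimes w^i=\frac12\sum_i[w_i,w^i]\in L_2, \]
where $\{w_i\}$ and $\{w^i\}$ are two homogeneous bases of $W$. By skew-symmetry the two terms of the Leibniz rule contribute equally, so for every vector field $\xi$,
\begin{equation}\label{eqn_eval}
\xi(\omega)=\sum_i[\xi(w_i),w^i].
\end{equation}

\begin{defi}\label{def_symp}
A vector field $\xi$ is \emph{symplectic} if $\xi(\omega)=0$. A pointed diffeomorphism $\phi$ is \emph{symplectic} if $\phi(\omega)=\omega$.
\end{defi}

\begin{rem}
This is the definition in \cite{Kon}; cf.\ \cite[Section 4]{Laz}. In \cite{HL} one asks instead that the constant 2-form $\Omega=\frac12(d\otimes d)\omega$ be preserved. We recall why the conditions agree; forms will not appear again.

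Let $\xi$ have order $n$, put $c:=(1\otimes\xi)\omega\in W\otimes L_n$, and let $z$ move the first letter of a word to the end, with the Koszul sign. Then $\xi(\omega)=(1-z)c$, so $\xi(\omega)=0$ is the usual cyclic invariance $zc=c$. On the other hand $i_\xi\Omega=\pm\theta(c)$, where $\theta(w\otimes x):=dw\otimes x$. By Cartan's formula, $\xi$ preserves $\Omega$ if and only if $\theta(c)$ is closed. By the same formula for the Euler field $E$, this means that $di_E\theta(c)=(n+1)\theta(c)$. Every Lie 1-form lies in $\theta(W\otimes L)$, and $\theta$ identifies $W\otimes T$ with the associative 1-forms modulo commutators, so the equation may be checked in the latter module. There it reads $(1+z+\ldots+z^n)c=(n+1)c$, which is equivalent to $zc=c$. Taking logarithms gives the corresponding statement for pointed diffeomorphisms.
\end{rem}

\subsection{Main definitions}

From now on $A=(V,\mu,\omega)$ is a unital graded commutative Frobenius algebra. Thus the product is encoded by a vector field $\mu$ of order two and degree one with $\mu^2=0$ and $\mu(\omega)=0$. As in \cite{HL}, the unit is part of a basis of $V$. Let $\tau,t_1,\ldots,t_r$ be the dual basis of $W$, where $\tau$ corresponds to the unit and has degree one.

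Let $\bar L\subset L$ consist of the Lie series in the $t_i$ alone. A vector field $\xi$ is \emph{normalised} if $\xi(W)\subset\bar L$. Such vector fields are closed under brackets. The unit axiom says that
\begin{equation}\label{eqn_unit}
\mu=\ad\tau-q+\nu,\qquad q:=\tau^2\partial_\tau=\tfrac12[\tau,\tau]\partial_\tau,\qquad \nu\text{ normalised}.
\end{equation}

\begin{defi}
\
\begin{enumerate}
\item[(i)] A \emph{minimal $\ci$-structure on $A$} is a vector field $m=\mu+m_3+m_4+\ldots$ of degree one with $m^2=0$. It is \emph{unital} if $m-\mu$ is normalised.
\item[(ii)] A \emph{pointed morphism} from $m$ to $m'$ is a pointed diffeomorphism $\phi$ with $\phi m=m'\phi$. It is \emph{unital} if $(\phi-\id)(W)\subset\bar L$. This holds, in particular, if $\log\phi$ is normalised.
\item[(iii)] Two pointed morphisms $\phi,\phi'$ from $m$ to $m'$ are \emph{homotopic} if $\phi'=\phi\exp([m,\eta])$ for a vector field $\eta$ of degree $-1$. They are \emph{symplectically homotopic} if $\eta$ can be chosen symplectic.
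\end{enumerate}
\end{defi}

Since $[m,\eta]$ commutes with $m$, the map $\phi\exp([m,\eta])$ is a pointed morphism from $m$ to $m'$ whenever $\phi$ is.

We write $\mathcal{C}_\infty(A)$ for the set of minimal $\ci$-structures on $A$ modulo pointed morphisms. Requiring both structures and morphisms to be symplectic gives the set $\mathcal{SC}_\infty(A)$. Requiring them to be unital and symplectic gives $\mathcal{USC}_\infty(A)$.

\section{Acyclicity and the Darboux lemma}\label{sec_lem}

\subsection{Consequences of the unit}

The Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B]{Qui} states that, for a graded Lie algebra $\mathfrak g$ over $\mathbb{Q}$, symmetrisation is an isomorphism $S(\mathfrak g)\to U(\mathfrak g)$. Apply it to the free Lie algebra on $\tau,t_1,\ldots,t_r$, extend scalars to $\gf$ and complete. We get $T=\gf\oplus L\oplus T'$, where $T'$ is the closed span of the symmetrised products of two or more elements of $L$. By the Leibniz rule a vector field preserves each summand. Hence the projection
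\[ \pi:T\to L \]
commutes with all vector fields. It preserves degree, order and the number of letters $\tau$.

Define $h:T\to T$ by $h(1)=0$, $h(\tau x)=x$ and $h(t_ix)=0$. Equation \eqref{eqn_unit} gives $h\mu(w)=w$ for each generator $w$. So for $x\in T$ we have
\[ h\mu(wx)=wx+(-1)^{|w|}h(w)\mu(x),\qquad \mu h(wx)=h(w)\mu(x). \]
Since $\tau$ is odd, it follows that
\begin{equation}\label{eqn_homotopy}
h\mu+\mu h=\id\quad\text{on }T_{\geq 1}.
\end{equation}

\begin{lemma}\label{lem_acyclic}
Let $m$ be a minimal $\ci$-structure on $A$ and let $n\geq 2$. If $x\in L_{\geq n}$ and $m(x)=0$, then $x=m(y)$ for some $y\in L_{\geq n-1}$.
\end{lemma}

\begin{proof}
The operator $K:=hm+mh$ on $T_{\geq1}$ commutes with $m$. It is invertible, because $K-\id$ raises order by \eqref{eqn_homotopy}. So $K^{-1}x$ is a cycle and $x=mhK^{-1}x$. Apply $\pi$ and take $y:=\pi hK^{-1}x$.
\end{proof}

\subsection{Consequences of nondegeneracy}

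\begin{lemma}\label{lem_eval}
Let $n\geq2$. Every $y\in L_n$ equals $\xi(\omega)$ for a vector field $\xi$ of order $n-1$. If $y\in\bar L$, then $\xi$ can be chosen normalised.
\end{lemma}

\begin{proof}
The Jacobi identity gives $L_n=[L_{n-1},W]$ and $\bar L_n\subset[\bar L_{n-1},W]$. Write $y=\sum_i[y_i,w^i]$ accordingly, set $\xi(w_i):=y_i$ and use \eqref{eqn_eval}.
\end{proof}

\begin{lemma}\label{lem_darboux}
\
\begin{enumerate}
\item[(i)] Let $y\in L_{\geq3}$ have degree $|\omega|$. There is a pointed diffeomorphism $\phi$ with $\phi(\omega)=\omega+y$.
\item[(ii)] Let $m$ be a symplectic minimal $\ci$-structure on $A$ and let $y\in L_{\geq2}$ have degree $|\omega|-1$. There is a vector field $\eta$ of degree $-1$ with $\exp([m,\eta])(\omega)=\omega+m(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P:=\id$ in case (i) and $P:=m$ in case (ii). We solve the equation
\begin{equation}\label{eqn_recursion}
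\xi(\omega)=y-\sum_{k\geq2}\frac{1}{k!}\,\xi(P\xi)^{k-1}(\omega)
\end{equation}
for a vector field $\xi$ of degree $|y|-|\omega|$, with $\xi_1=0$ in case (i). A term of the sum which contains $\xi_i$ also contains another factor which raises order, namely a second $\xi$ in case (i) and $m$ in case (ii). Such a term has order at least $i+2$. Hence the order $n+1$ part of the right-hand side depends only on $\xi_1,\ldots,\xi_{n-1}$, and Lemma \ref{lem_eval} supplies the $\xi_n$ one after another.

In case (i), equation \eqref{eqn_recursion} says that $\exp(\xi)(\omega)=\omega+y$. In case (ii) we have $[m,\xi]^k(\omega)=(m\xi)^k(\omega)$, because $m(\omega)=0$ and $m^2=0$. Applying $m$ to \eqref{eqn_recursion} therefore gives $\exp([m,\xi])(\omega)=\omega+m(y)$.
\end{proof}

\section{The Main Theorem: existence and uniqueness of symplectic models}\label{sec_main}

\subsection{Part I: the non-unital case}

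The following is \cite[Theorem 5.5]{HL}.

\begin{theorem}\label{thm_one}
Let $A$ be a unital graded commutative Frobenius algebra.
\begin{enumerate}
\item[(i)] The forgetful map $\mathcal{SC}_\infty(A)\to\mathcal{C}_\infty(A)$ is bijective.
\item[(ii)] Every pointed morphism between symplectic minimal $\ci$-structures on $A$ is homotopic to a symplectic one.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u:=h(\omega)\in W$. Since $\mu(\omega)=0$, equation \eqref{eqn_homotopy} gives $\mu(u)=\omega$. So for any minimal $\ci$-structure $m$ on $A$ we have $m(u)\in\omega+L_{\geq3}$. By Lemma \ref{lem_darboux}(i) there is a pointed diffeomorphism $\phi$ with $\phi(\omega)=m(u)$. Then
\[ \phi^{-1}m\phi(\omega)=\phi^{-1}m^2(u)=0. \]
Thus $\phi^{-1}m\phi$ is symplectic, and the map in (i) is surjective.

Now let $\phi$ be a pointed morphism between symplectic structures $m$ and $m'$. We have $m\phi^{-1}(\omega)=\phi^{-1}m'(\omega)=0$, so $\phi^{-1}(\omega)-\omega$ is an $m$-cycle in $L_{\geq3}$. By Lemma \ref{lem_acyclic} it equals $m(y)$ with $y\in L_{\geq2}$. By Lemma \ref{lem_darboux}(ii) there is an $\eta$ of degree $-1$ with
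\[ \exp([m,\eta])(\omega)=\phi^{-1}(\omega). \]
Thus $\phi\exp([m,\eta])$ is symplectic. This proves (ii), and hence the injectivity in (i).
\end{proof}

\begin{rem}
The step which fails for $\ai$-algebras is Lemma \ref{lem_eval}. By \eqref{eqn_eval}, the value on $\omega$ of a derivation of $T$ is always a sum of commutators. What is left over is the module of cyclic words, and this is how cyclic cohomology enters the associative theory of \cite{KS}.
\end{rem}

\subsection{Part II: the unital case}

It remains to remove the letter $\tau$ from the higher terms of structures and morphisms. Parts (i) and (ii) of the next lemma are the classical normalisation of cochains, which we prove for completeness. Part (iii) makes it compatible with $\omega$.

\begin{lemma}\label{lem_norm}
Let $\xi$ be a homogeneous vector field of order $n\geq2$.
\begin{enumerate}
\item[(i)] If $\xi$ is normalised, then so is $[\mu,\xi]$.
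\item[(ii)] If $[\mu,\xi]$ is normalised, then $\xi-[\mu,\eta]$ is normalised for some vector field $\eta$ of order $n-1$ and degree $|\xi|-1$.
\item[(iii)] Suppose in \textup{(ii)} that $\xi$ is symplectic. If $n=2$, suppose also that $|\xi|=0$ and $V^{-1}=0$. Then $\eta$ can be chosen symplectic.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the number of letters $\tau$ in a word its \emph{weight}. Expanding the bracket by means of \eqref{eqn_unit} gives
\begin{align*}
[\mu,\xi](\tau)&=-q\xi(\tau)+[\nu,\xi](\tau),\\
[\mu,\xi](t_i)&=-q\xi(t_i)+[\nu,\xi](t_i)-(-1)^{|\xi|}[\xi(\tau),t_i].
\end{align*}
Hence, if $\xi(W)$ lies in weights $\leq p$, then for each generator $w$,
\begin{equation}\label{eqn_weight}
[\mu,\xi](w)=-q\xi(w)+(\text{terms of weight}\leq p).
\end{equation}
Since $q(\bar L)=0$, the case $p=0$ is (i).

The differential $q$ raises order and weight by one. It sends $\tau^a$ to $\tau^{a+1}$ for odd $a$ and to zero for even $a$, so the span $\gf[\tau]$ of the powers of $\tau$ is the sum of $\gf$ and a contractible complex. Now $(T,q)$ splits into the tensor products $\gf[\tau]t_{i_1}\gf[\tau]\cdots t_{i_k}\gf[\tau]$, so it is acyclic in positive weight. Applying $\pi$, we see that $(L,q)$ is too.

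Suppose that $[\mu,\xi]$ is normalised and that $p\geq1$. By \eqref{eqn_weight}, the weight $p$ part of $\xi(w)$ is a $q$-cycle. So it equals $-q\eta(w)$ for some $\eta(w)\in L_{n-1}$ of weight $p-1$, and these values define a vector field $\eta$. By \eqref{eqn_weight} applied to $\eta$, the values of $\xi-[\mu,\eta]$ on $W$ lie in weights $\leq p-1$. Its bracket with $\mu$ is still $[\mu,\xi]$, so (ii) follows by induction on $p$.

For (iii), take $\eta$ as in (ii) and put $\zeta:=\xi-[\mu,\eta]$. As $\xi$ and $\mu$ kill $\omega$, equation \eqref{eqn_eval} gives
\[ \mu\eta(\omega)=-\zeta(\omega)\in[\bar L_n,W]. \]
The map $h$ sends $[\bar L_n,W]$ into $\bar L_n$. Applying \eqref{eqn_homotopy} to $\eta(\omega)$, and then applying $\pi$, we obtain
\[ \eta(\omega)=y+\mu(s),\qquad y:=h\mu\eta(\omega)\in\bar L_n,\qquad s:=\pi h\eta(\omega)\in L_{n-1}. \]
By Lemma \ref{lem_eval}, $y=\alpha(\omega)$ with $\alpha$ normalised of order $n-1$. If $n\geq3$, the same lemma gives $s=\beta(\omega)$ with $\beta$ of order $n-2$. If $n=2$, then $s$ lies in $W^{|\omega|-2}$, which the inner product identifies with $(\Sigma V)^{-2}=V^{-1}=0$, and we take $\beta:=0$. In both cases $\eta':=\eta-\alpha-[\mu,\beta]$ kills $\omega$, and $\xi-[\mu,\eta']=\zeta+[\mu,\alpha]$ is normalised by (i).
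\end{proof}

The following is \cite[Theorem 5.10]{HL}. A connected algebra vanishes in negative degrees, and all that we use of connectedness is $V^{-1}=0$.

\begin{theorem}\label{thm_two}
Let $A$ be a connected unital graded commutative Frobenius algebra.
\begin{enumerate}
\item[(i)] The forgetful map $\mathcal{USC}_\infty(A)\to\mathcal{SC}_\infty(A)$ is bijective.
\item[(ii)] Every symplectic pointed morphism between unital symplectic minimal $\ci$-structures on $A$ is symplectically homotopic to a unital symplectic one.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that each component $\xi_n$ of a symplectic vector field $\xi$ is symplectic.

Let $m$ be a symplectic structure and let $n\geq3$. Suppose that $m_i$ is normalised for $3\leq i<n$. Since $m^2=0$,
\[ [\mu,m_n]=-\frac12\sum_{i=3}^{n-1}[m_i,m_{n+2-i}], \]
which is normalised. Lemma \ref{lem_norm} gives a symplectic $\eta$ of order $n-1$ and degree zero such that $m_n-[\mu,\eta]$ is normalised. This is the order $n$ component of the symplectic structure $\exp(\eta)m\exp(-\eta)$, whose lower components are those of $m$. Perform this step for $n=3,4,\ldots$. The composite of the diffeomorphisms converges and carries $m$ to a unital symplectic structure. So the map in (i) is surjective.

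Now let $\phi$ be a symplectic pointed morphism between unital symplectic structures $m$ and $m'$. We construct a symplectic $\eta=\eta_1+\eta_2+\ldots$ of degree $-1$ such that the symplectic vector field
\[ \xi:=\log\big(\phi\exp(-[m,\eta])\big) \]
is normalised. Start with $\eta=0$. Let $n\geq 2$ and suppose that $\xi_i$ is normalised for $i<n$. In the order $n+1$ part of the equation $m'=\exp(\ad\xi)(m)$, every term other than $[\xi_n,\mu]$ is normalised, by Lemma \ref{lem_norm}(i) and the unitality of $m$ and $m'$. Hence $[\mu,\xi_n]$ is normalised. Lemma \ref{lem_norm} gives a symplectic $\eta_{n-1}$ such that $\xi_n-[\mu,\eta_{n-1}]$ is normalised. Adding $\eta_{n-1}$ to $\eta$ replaces $\xi_n$ by this vector field and leaves the lower components of $\xi$ unchanged. In the limit $\xi$ is normalised, so $\phi\exp(-[m,\eta])$ is unital. This proves (ii), and hence the injectivity in (i).
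\end{proof}

\begin{rem}
In the case $n=2$ of Lemma \ref{lem_norm}(iii) it is enough that $s$ does not involve $\tau$, for then $\mu(s)\in[\bar L_1,W]$ can be absorbed into $\alpha(\omega)$. So Theorem \ref{thm_two} holds whenever $\gf$ vanishes in degree $|\omega|-3$.

Some hypothesis is needed for part (ii). Let $A$ be the exterior algebra over $\mathbb{Q}$ on a generator of degree $-1$, so that $|t|=2$, $\mu=\ad\tau-q$ and $\omega=[\tau,t]$. Then $\exp([\tau,\tau]\partial_t)$ is a symplectic automorphism of $\mu$ whose quadratic part is not normalised. The vector fields of order one and degree $-1$ are the multiples of $\tau\partial_t$, and only the zero multiple is symplectic. So no symplectic homotopy can change this quadratic part.
\end{rem}

\end{document}
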